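# Base-2 lower bounds for tight paths in hypergraphs of every fixed uniformity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamma and Trabelsi proved that tight $k$-paths in $r$-uniform hypergraphs cannot be found exponentially faster than $2^{(1-1/(r-1))k}$, unless Set Cover can be solved exponentially faster than $2^n$. We give a reduction that loses nothing in the exponent. For every fixed $r\ge3$, even for Hamiltonian paths, base 2 is optimal unless Set Cover with $n^a$ sets has a faster algorithm for every $a<2-1/(r-1)$. We also derive the original bound from a weaker assumption, prove converses in the limit $r\to\infty$, and give explicit lower bounds for Directed $k$-Path.

## 1. Results

A *window* of a sequence is a set of $r$ consecutive entries. A *tight path* in an undirected $r$-uniform hypergraph is a sequence of distinct vertices whose windows are all edges. The problem $k$-HyperPath$_r$ asks for a tight path on $k$ vertices. Ham$_r$ is the case where $k$ equals the number $N$ of vertices.

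In Set Cover we have $n$ elements, $m$ sets and a budget $b$. The *width* is the largest set size. Set Partition also requires the chosen sets to be disjoint. Multilinear Detection (MLD) asks whether the polynomial computed by a monotone arithmetic circuit has a multilinear monomial of degree $k$.

Algorithms may be randomized with bounded error, and $O^*$ hides factors polynomial in the input size. The *exponent* of a problem with parameter $p$ is the infimum of all $\sigma$ for which it can be solved in time $O^*(2^{\sigma p})$. We write $\sigma_r,\eta_r,\mu$ for the exponents of $k$-HyperPath$_r$, Ham$_r$ and MLD. Logarithms are binary, and $H$ is the binary entropy function.

### Previous results

Kamma and Trabelsi [KT] solve $k$-HyperPath$_r$ in time $O^*(2^k)$. Their main theorem is the following.

> If $\sigma_r<1-1/(r-1)$ for some $r\ge 3$, then Set Cover can be solved in time $O^*(2^{(1-\delta)n})$ for some $\delta>0$.

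I know of no later improvement. For $r=3$ this leaves a gap between $2^{k/2}$ and $2^k$. They ask whether a conditional $2^k$ lower bound holds for $r=3$, and whether $k$-Path has a conditional lower bound with an explicit constant.

The bounded-width Set Cover Conjecture has since been refuted [CMZ, KKN]. Chen, Mao and Zhang [CMZ] obtain subexponential time for width $o(\log n)$, and exponent $0.999993$ for width $0.0169\log n$. Unrestricted Set Cover and the Log-Set Cover Conjecture of Krauthgamer and Trabelsi [KrT] remain open.

Undirected $k$-Path now has a $2^{o(k)}\mathrm{poly}(N)$ algorithm [KK, A]. Koana and Kumabe [KK] show that Directed $k$-Path has one exactly when FPT = W[1].

### New results

The first theorem removes the loss $1/(r-1)$ from the running time.

**Theorem 1.** *Let $r\ge3$ and $\gamma>0$. Suppose $k$-HyperPath$_r$, or just Ham$_r$, can be solved in time $O^*(2^{(1-\gamma)k})$. Then for every $a<2-1/(r-1)$ there is $\delta>0$ such that Set Cover with at most $n^a$ sets, of arbitrary sizes, can be solved in time $O^*(2^{(1-\delta)n})$.*

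The second contains the theorem of [KT] as a special case.

**Theorem 2.** *For every $r\ge3$, $\ \left(1-\frac1{r-1}\right)\mu\le\sigma_r\le\mu$. In particular, $\sigma_r\to\mu$.*

Set Cover, Unweighted Steiner Tree (parameterized by terminals) and Directed $k$-Path reduce to MLD with the same parameter [KK, Propositions 2.5, 2.6, 2.8]. So does $k$-HyperPath of every uniformity [KT, Section 4], which gives $\sigma_r\le\mu$. Hence the premise of [KT] improves base 2 for all these problems at once.

**Theorem 3.** *Let $s(\Delta)$ be the exponent of Set Cover of width $\Delta\log n$.*

*(a) If $0<\alpha\le\frac12$ and $\Delta H(\alpha)/\alpha<1-1/(r-1)$, then $\eta_r\ge s(\Delta)-H(\alpha)$.*

*(b) $\lim_{r\to\infty}\eta_r=\sup_\Delta s(\Delta)$.*

For example, take $\alpha=0.003$, so that $H(\alpha)<0.0295$. An $O^*(2^{0.97k})$ algorithm for $r=3$ would then beat $2^n$ at width $0.05\log n$, about three times the width reached in [CMZ]. Under the Log-Set Cover Conjecture, the limit in (b) is 1.

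**Theorem 4.** *Let $c\ge1$, and let $L$ be a positive integer with $2^L\ge7.5\,c\,(L+1.5)$. Suppose Directed $k$-Path can be solved in time $O(2^{\gamma k}|G|^c)$, where $|G|$ counts vertices and arcs and $\gamma=1/(20L(L+1.5))$. Then unrestricted Set Cover has exponent less than 1.*

This covers the running times $2^{k/900}|G|$ and $2^{k/2300}|G|^{11}$. In general $\gamma=\Omega(1/\log^2(c+1))$. Composing the reductions of [KK] gives a constant of order at most $1/c$.

**What is not proved.** For $r\ge3$, I do not improve the constant $1-1/(r-1)$ assuming only the hardness of *unrestricted* Set Cover. The base-2 bound from Theorem 1 needs hard instances with subquadratically many sets, which is a stronger assumption. In view of [CMZ], one should not expect this for $a$ close to 1. I know of no faster algorithm for $a$ close to $3/2$ or larger. In Theorem 4, the constant depends on the degree $c$.

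### Tools and conventions

We use two further known results. Neither depends on the refutation of the Exponential Time Hypothesis.

**Fact A** (Nederlof [N]). For every $\tau>0$ there is $\delta>0$ such that Set Cover with budget $b\ge\tau n$ can be solved in time $O^*(2^{(1-\delta)n})$.

**Fact B** ([CMZ, Theorem 3.5]). Take a feasible Set Cover instance of width $w$ and an integer $1\le\ell\le n/w$, and put $V=\binom n{\le w\ell}$. In time $O^*(V)$ one can list at most $V$ subfamilies, each with at most $\ell\lceil V^{1/\ell}\rceil$ sets, one of which contains a minimum cover.

To *guess* means to try all possibilities. Our reductions never turn a no-instance into a yes-instance. Errors of subroutines are made negligible by repetition. Throughout, $r$ is fixed, $g=r-1$, and $n$ and $k$ are sufficiently large.

## 2. From words to Hamiltonian paths

The reduction of [KT] spends one vertex in every $r-1$ on remembering the current set. We arrange for the elements themselves to carry this information.

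A *word* is a sequence of at least $2g$ distinct elements, or *letters*, of a set $V$. A family of words is *rigid* if no $g$ consecutive letters of one word all lie in a window of another word.

**Lemma 5.** *Given a rigid family and $q\ge1$, one can decide whether $V$ can be partitioned into $q$ of its words using $O(g^{2gq})$ calls to Ham$_r$, each on $|V|+(2r-1)(q+1)$ vertices.*

*Proof.* Color $V$ uniformly at random with colors $1,\dots,g$. Keep only the words whose $i$-th letter from each end has color $i$, for all $i\le g$. A fixed solution survives with probability $g^{-2gq}$, so we repeat $O(g^{2gq})$ times.

Add *chains* $C_0,\dots,C_q$, each a sequence of $2r-1$ new vertices. Every chain end is a *port*, except the first end of $C_0$ and the last end of $C_q$. There are three types of edges:

1. the windows of the chains;
2. the windows of the words;
3. for each port, each end of a word and each $1\le i\le g$, the $r-i$ outermost vertices at the port together with the $i$ outermost letters at that end of the word.

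A partition into words $w_1,\dots,w_q$ gives the tight Hamiltonian path $C_0w_1C_1\cdots w_qC_q$.

Conversely, take a tight Hamiltonian path.

*The chains appear intact.* A vertex in position $i$ from the nearer end of the path lies in $\min(i,r)$ windows. For $i\le r$, the $i$-th vertex of $C_0$ lies in exactly $i$ edges. So the first vertex of $C_0$ is an endpoint, its unique edge is the outermost window, and the first $r$ vertices of $C_0$ appear there in order. The same holds for $C_q$ at the other end.

Hence the middle vertex of every chain lies in $r$ windows. These must be its only $r$ edges, the windows of its chain. Two of these edges share $r-1$ vertices only when they are consecutive in the chain. So every chain appears consecutively, in its own order or reversed.

*Each run is a word.* Between the chains lie $q$ runs of letters. No edge meets two chains, so each run $x_1\cdots x_\ell$ has $\ell\ge g$.

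For $i\le g$, the window ending at $x_i$ has type 3, so $\{x_1,\dots,x_i\}$ has colors $1,\dots,i$. Thus $x_i$ has color $i$, and $x_1\cdots x_g$ is the start of some word $w$, read from one of its ends. Symmetrically, $x_\ell,\dots,x_{\ell-g+1}$ is the start of some word $w'$, read from one of its ends. In particular $x_\ell$ has color 1, so $\ell>g$.

Suppose $x_1\cdots x_i$ is a prefix of $w$, where $g\le i<\ell$. The window ending at $x_{i+1}$ has type 2 and contains $g$ consecutive letters of $w$. By rigidity it is a window of $w$. Extending those letters backwards in $w$ would repeat a vertex, so $x_{i+1}$ is the next letter of $w$.

The run is therefore a prefix of $w$. Rigidity applied to its last $g$ letters gives $w'=w$. So $x_\ell$ is an end letter of $w$ other than $x_1$, and the run is all of $w$. ∎

## 3. Proof of Theorem 1

Arbitrary sets may overlap heavily, so they need not form a rigid family. We interleave them $g$ at a time and permit only a sparse random collection of $g$-tuples. Then $g$ consecutive letters identify their tuple. A solution can be grouped in so many ways that almost all of it still splits into permitted tuples.

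**Proposition 6.** *Suppose Ham$_r$ can be solved in time $O^*(2^{\sigma N})$. Let $a<2-1/g$ and $\varepsilon>0$. For all sufficiently small $\tau>0$, Set Partition with at most $n$ elements, at most $n^a$ sets and budget $b\le\tau n$ can be solved in time $O^*(2^{(\sigma+\varepsilon)n})$.*

*Proof.* Assume $a\ge1$, and write $a=2-1/g-2\theta$ with $\theta>0$. Put
$$w=\log^2n,\qquad D=n^{1-1/g-\theta},\qquad p=\frac1{g\,w\,D^g\log n}.$$

*Cleaning.* Call an element *heavy* if it lies in more than $D$ sets of size at most $w$. There are at most $n^aw/D\le n/w$ heavy elements. Guess the solution sets that have size above $w$ or contain a heavy element. There are at most $2n/w$ of them, so there are $2^{o(n)}$ guesses.

Check that the guessed sets are disjoint, delete their elements, and charge them to the budget. Keep only sets of size at most $w$ that contain no deleted or heavy element. Every element now lies in at most $D$ sets. Let $\mathcal P$ be the rest of the solution.

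*Bundles.* A *bundle* consists of $g$ pairwise disjoint sets of the same size $d\ge2$. Fix orders on the sets and on their elements. The word of a bundle lists the first element of each of its sets, then the second element of each, and so on. Any $g$ consecutive letters include one from each set.

Select each bundle independently with probability $p$. Then discard every selected bundle whose word has $g$ consecutive letters inside the union of another selected bundle. The words of the surviving bundles form a rigid family.

*Most of $\mathcal P$ splits into selected bundles.* Call a bundle inside $\mathcal P$ *good* if no set of the instance meets two of its members. The sets that meet a given member of $\mathcal P$ together meet at most $w^2D$ members of $\mathcal P$.

Let $u=\lceil n/\log^5n\rceil$. Any $u$ members of $\mathcal P$ of the same size $d\ge2$ contain at least
$$(u-gw^2D)^g/g!\ \ge\ (u/2)^g/g!$$
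good bundles. Since $p(u/2)^g/g!=n^{1+g\theta-o(1)}$, the probability that none of them is selected is at most $\exp(-n^{1+g\theta-o(1)})$. There are at most $2^n$ subfamilies of $\mathcal P$. So with probability $1-o(1)$, every such collection of $u$ members contains a selected good bundle.

Let $\mathcal M$ be a maximal collection of pairwise disjoint selected good bundles, chosen by looking only at bundles inside $\mathcal P$. It misses fewer than $u$ members of each size $d\ge2$. These members contain at most $w^2u=O(n/\log n)$ elements in total.

*Most of $\mathcal M$ survives.* Take $g$ consecutive letters of the word of some $B\in\mathcal M$. Since $B$ is good, no set contains two of them. A bundle $B'\ne B$ that covers them therefore consists of one set through each letter. There are at most $D^g$ such bundles.

No such $B'$ lies inside $\mathcal P$, because the members of $\mathcal P$ through these letters form $B$. So the selection of $B'$ is independent of $\mathcal M$. There are at most $gw$ choices of the $g$ letters, so $B$ is discarded with probability at most $gwD^gp=1/\log n$. By Markov's inequality, with probability at least $0.9$ the discarded bundles of $\mathcal M$ contain at most $10n/\log n$ elements.

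*The algorithm.* Let $R$ be the union of the members of $\mathcal P$, singletons included, that are not in a surviving bundle of $\mathcal M$. With probability at least $0.8$,
$$|R|\le b+O(n/\log n)\le2\tau n.$$

By dynamic programming, compute for every set $R$ of size at most $2\tau n$ the least number $c(R)$ of sets that partition it. Guess $R$, and guess $q$ with $c(R)+gq$ within the remaining budget. Apply Lemma 5 to the elements outside $R$ and the surviving words that avoid $R$. If $q=0$, just check that no elements remain.

Any partition found in this way is a valid solution. Since $gq\le\tau n$, the running time is at most
$$2^{H(2\tau)n+o(n)}\cdot g^{2\tau n}\cdot2^{\sigma(1+2r\tau)n}.$$
This is at most $2^{(\sigma+\varepsilon)n}$ for small $\tau$. ∎

**Proof of Theorem 1.** Fix $a<a'<2-1/g$. Take $\tau>0$ sufficiently small, and put $K=\tau^{-3}$ and $w=K\log n$. By Fact A we may assume $b\le\tau n$.

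Fix a solution. While one of its sets has more than $w$ undeleted elements, take that set and delete its elements. At most $n/w$ sets are taken, so we can guess them at cost $(m+1)^{n/w}\le2^{2\tau^3n}$. Charge them to the budget, restrict all sets to the remaining universe $U$, and discard those still larger than $w$.

Let $\mathcal C$ be the rest of the solution. Let $Y\subseteq U$ be the set of elements that $\mathcal C$ covers at least twice. We run the algorithms for both of the following cases.

*Case 1: $|Y|\ge\tau n$.* The argument is in the spirit of [N]. By trying all prefixes of a fixed order on $U$, guess a partition $U=U_1\sqcup U_2$ with $|Y\cap U_i|\ge\tau n/3$ for $i=1,2$.

Split $\mathcal C$ uniformly at random into $\mathcal C_1$ and $\mathcal C_2$. The expected number of elements of $U_i$ missed by $\mathcal C_i$ is at most $|U_i|/2-\tau n/12$. Each of the at most $n$ random choices changes this number by at most $w$. By the bounded differences inequality, some split makes this number at most $|U_i|/2-\tau n/15$ for both values of $i$.

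Define
$$\mathcal D_i=\{X\subseteq U:\ |X\cap U_i|\le|U_i|/2-\tau n/15\}.$$
These families are closed under subsets. By Hoeffding's inequality, each has at most $2^{(1-\tau^2/100)n}$ members. Dynamic programming computes the minimum cover size of all their members in that time, up to a polynomial factor.

Let $X$ consist of the elements of $U_1$ covered by $\mathcal C_1$ and the elements of $U_2$ missed by $\mathcal C_2$. Then $X\in\mathcal D_2$ is covered by $\mathcal C_1$, and $U\setminus X\in\mathcal D_1$ is covered by $\mathcal C_2$. Scanning all such complementary pairs therefore finds a solution. The total exponent is $1-\tau^2/100+2\tau^3<1$.

*Case 2: $|Y|<\tau n$.* Guess $Y$. Assign each element of $Y$ to one member of $\mathcal C$ that contains it. At most $\sqrt\tau\,n/\log n$ members receive more than $\sqrt\tau\log n$ elements. Guess these members at cost $2^{2\sqrt\tau n}$, charge them to the budget, and delete their elements.

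Form all sets
$$(S\setminus Y)\cup Z,\qquad Z\subseteq S\cap Y,\quad|Z|\le\sqrt\tau\log n,$$
that avoid the deleted elements, where $S$ ranges over the current family. The remaining members of $\mathcal C$ give a partition of the remaining elements into such sets. Conversely, each new set lies inside an input set, so any partition gives a cover.

There are at most $m\,n^{KH(\sqrt\tau/K)}$ new sets. This is at most $n^{a'}$, because $KH(\sqrt\tau/K)=O(\sqrt\tau\log(1/\tau))$. Apply Proposition 6 with $\sigma=1-\gamma$ and $\varepsilon=\gamma/2$. The total exponent is
$$1-\gamma/2+2\tau^3+H(\tau)+2\sqrt\tau<1.\qquad∎$$

## 4. Proof of Theorem 2

In *Packing* we are given families $\mathcal F_1,\dots,\mathcal F_t$, where $\mathcal F_i$ consists of sets of size $d_i$ and $\sum_i d_i=k$. We must choose pairwise disjoint sets, one from each family. The universe may be large.

The first step adapts the parse-tree decomposition of [KK].

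**Lemma 7.** *For every $\varepsilon>0$, MLD reduces in time $O^*(2^{\varepsilon k})$ to a disjunction of Packing instances, each with the same $k$ and of size at most $2^{\varepsilon k}$.*

*Proof.* Assume that gates have fan-in two, and fix a large integer $\rho$. Map the variables randomly to $\rho k$ new variables. This creates no new multilinear monomial. It preserves a fixed one of degree $k$ with probability at least $e^{-k/\rho}$, so we repeat $O(e^{k/\rho})$ times.

Take a parse tree of such a monomial. Repeatedly cut off a lowest subtree with at least $k/\rho$ remaining variable leaves. This gives at most $\rho+1$ parts, each with at most $2k/\rho$ variable leaves. Guess the rooted tree of parts, the gate $g_i$ at the root of each part $i$, and its number $d_i$ of variable leaves. There are polynomially many guesses.

Let $J_i$ be the set of children of part $i$. For each $j\in J_i$, add a new variable $y_j$ to the value of gate $g_j$. Let $\mathcal F_i$ contain the $d_i$-sets $S$ for which $\prod_{j\in J_i}y_j\prod_{v\in S}x_v$ is a monomial at $g_i$ in this modified circuit.

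The parse tree gives a packing. Conversely, given a packing, substitute each child's monomial for its variable $y_j$, working from the leaves upwards. Nothing cancels, so this gives a multilinear monomial of degree $k$ in the output.

Each family has at most $(e\rho^2/2)^{2k/\rho}$ candidate sets. Each candidate can be tested in time $O^*(3^{d_i})$ by dynamic programming over subsets. Now take $\rho$ large enough. ∎

The second step uses state vertices as in [KT]. Their analysis needs the path to exhaust the universe. Ours does not.

**Lemma 8.** *Packing reduces in polynomial time to $k'$-HyperPath$_r$ with $k'\le\frac{r-1}{r-2}k+3r$.*

*Proof.* Assume that no family is empty, and let $h=r-2$. Build a layered digraph with labeled arcs by placing the families in series. Each family is represented by parallel paths, one spelling each of its sets. Pad both ends with at least $h$ arcs carrying fresh labels, so that the total length is $Mh$, where $M=\lceil k/h\rceil+2$. Packings correspond to source–sink paths with distinct labels.

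For $1\le j<M$, a *node of level $j$* is a path $u$ from layer $(j-1)h$ to layer $(j+1)h$ with distinct labels. Write $\mathrm{in}(u)$ and $\mathrm{out}(u)$ for the label sequences of its two halves. The vertices of the hypergraph are the labels and the nodes. There are two kinds of edges.

* *Heavy edges:* $\{u,u'\}\cup\mathrm{out}(u)$, whenever the second half of the path $u$ is the first half of the path $u'$.
* *Light edges:* $u$, the last $i$ labels of $\mathrm{in}(u)$, and the first $h+1-i$ labels of $\mathrm{out}(u)$, for $1\le i\le h$.

Put $k'=M(r-1)-1$. A source–sink path with distinct labels, cut into blocks $B_1,\dots,B_M$ of length $h$, gives the tight path $B_1u_1B_2\cdots u_{M-1}B_M$ on $k'$ vertices.

Conversely, let $v_1\cdots v_{k'}$ be a tight path. Call a node $u=v_i$ *interior* if $r\le i\le k'-r+1$. An interior node exists, because every window contains a node.

Two nodes lie together in at most one edge. So no other node is within distance $r-2$ of an interior node $u=v_i$, and the windows $v_{i-r+2}\cdots v_{i+1}$ and $v_{i-1}\cdots v_{i+r-2}$ are light. Every light edge at $u$ contains the last label of $\mathrm{in}(u)$ and the first label of $\mathrm{out}(u)$. These two labels must therefore be $v_{i-1}$ and $v_{i+1}$, in some order.

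The window ending at $u$ and the window starting at $u$ each miss one of these labels, so both are heavy. Their label sets are nonempty and disjoint. Hence one joins $u$ to the previous level, and the other joins $u$ to the next level.

Repeating this argument gives nodes spaced $r-1$ apart, with consecutive monotone levels. The first is at a position at most $r-1$, and the last is at a position at least $k'-r+2$. So there are at least $M-1$ of them, and they describe a full source–sink path. Its blocks $B_2,\dots,B_{M-1}$ occupy disjoint positions of the tight path. These blocks contain all the labels that are not padding, so we obtain a packing. ∎

Suppose $k$-HyperPath$_r$ can be solved in time $O^*(2^{\sigma k})$. The two lemmas solve MLD with exponent $\sigma\frac{r-1}{r-2}+O(\varepsilon)$, where the hidden constant depends only on $r$ and the assumed algorithm. Letting $\varepsilon\to0$ proves Theorem 2. ∎

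## 5. Proof of Theorem 3

**Lemma 9.** *Fix $\Delta>0$ and $0<\alpha\le\frac12$. Set Cover of width $\Delta\log n$ reduces in time $O^*(2^{(H(\alpha)+o(1))n})$ to a disjunction of Set Partition instances. Each has $n+o(n)$ elements, budget $o(n)$, and at most $n^{1+\Delta H(\alpha)/\alpha+o(1)}$ sets. Their sizes lie between $\sqrt{\log n}$ and $O(\log n)$.*

*Proof.* Let $\kappa=\lceil\sqrt{\log n}\rceil$. Make the sets of a solution disjoint by removing repeated elements. Greedily merge the nonempty pieces into $q\le n/\kappa$ groups, each of size between $\kappa$ and $\Delta\log n+2\kappa$.

Guess each group's size $d_j$ and its number $b_j\le d_j$ of pieces, subject to $\sum d_j=n$ and $\sum b_j\le b$. There are $(\log n)^{O(n/\kappa)}=2^{o(n)}$ guesses.

Add new elements $e_1,\dots,e_q$. Form all sets $X\cup\{e_j\}$ such that $X$ consists of $d_j$ original elements and can be covered by $b_j$ input sets. This takes time $O^*(n^{O(\log n)})$. A cover by $q$ new sets uses one set for each $j$. By counting, it is a partition, and it gives a solution of the original instance.

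Finally, apply Fact B with $\ell=\lfloor\alpha(n+q)/w\rfloor$, where $w=(\Delta+o(1))\log n$ bounds the new width. Then $V\le2^{H(\alpha)(n+q)}$ and $V^{1/\ell}\le n^{\Delta H(\alpha)/\alpha+o(1)}$. ∎

Part (a) follows from Lemma 9 and Proposition 6.

**Lower bound in (b).** Take an instance from Lemma 9, with $n'$ elements and at most $n^a$ sets. Fix integers $c>a+1$ and $h\ge1$, and let $r-1\ge c(h+1)$.

Write each set as a sequence, and insert a *tag* before its elements in positions $1,h+1,2h+1,\dots$. Guess the total number $P=n'/h+o(n)$ of tags in a solution. Draw all tags independently and uniformly from a pool of $P$ new letters. Discard a sequence if it repeats a tag or shares at least $c$ tags with another sequence. Any $r-1$ consecutive letters include at least $c$ tags, so the remaining words are rigid.

With probability $P!/P^P\ge e^{-P}$, the solution uses each pool letter exactly once. Condition on this event. The probability that some solution word is discarded is then at most
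$$n^{a+1}\left(O(\log^2n)/P\right)^c=o(1).$$

Repeat $O(e^P)$ times, guess the number of words, and apply Lemma 5. This gives
$$s(\Delta)\le H(\alpha)+\frac{\log e}{h}+\left(1+\frac1h\right)\eta_r$$
for all sufficiently large $r$. Since $\alpha$ and $h$ are arbitrary, $\liminf_r\eta_r\ge s(\Delta)$.

**Upper bound in (b).** We cut the path as in [KrT]. Fix a large constant $K$. Split the $N$ positions into consecutive blocks of length between $K\log N$ and $3K\log N$. Guess the first $r-1$ vertices of each block, all distinct, at cost at most $2^{rN/K}$.

The universe consists of the unguessed vertices and one new element $e_j$ for each block $j$. Include $X\cup\{e_j\}$ as a set whenever the unguessed vertices $X$ can exactly fill the rest of block $j$ so that every window starting in that block is an edge. This condition depends only on $X$ and the guesses. All these sets can be listed in time $N^{O(\log N)}$.

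Set the budget to the number of blocks. By counting, covers within this budget are exactly the completions to a tight Hamiltonian path. The universe has between $N/2$ and $N$ elements, so $\eta_r\le r/K+s(4K)$. Let $K\to\infty$. ∎

## 6. Proof of Theorem 4

We route a Set Cover solution through a butterfly network, and encode the network with the prefix-tree gadget of [KK, Proposition 3.3].

**Balanced parts.** Let $t=2^L$. By adding fewer than $t^2$ new elements to every set, assume that $t^2$ divides $n$.

Assign each element to one solution set containing it. Order the elements so that those assigned to the same set are consecutive, and cut this order into $t$ equal parts $X_i$. Guess the set owning the last element of each part. Every other solution set owns elements in at most one part. Guess the number $b_i$ of such sets in part $i$, keeping the total within the budget.

Let $\mathcal F_i$ contain the $(n/t)$-sets that can be covered by the guessed sets and $b_i$ further sets. These families can be computed in time $O^*(\binom n{\le n/t})$. It remains to partition the universe into sets $X_i\in\mathcal F_i$.

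Partition the universe uniformly at random into $t$ equal blocks $U_j$. With probability at least $(n+1)^{-t^2}$, every $X_{ij}=X_i\cap U_j$ has size $n/t^2$, because the constant table is the most likely table of intersection sizes. Each such subset of $U_j$ has a name of $\beta=\lceil(n/t^2)\log(et)\rceil$ bits. Put $s=t\beta$.

**A sparse constraint system.** Regard $i$ and $j$ as strings of $L$ bits. For $0\le\ell\le L$ and $z\in\{0,1\}^L$, create an $s$-bit variable $(\ell,z)$. It holds the names of the $t$ sets $X_{ij}$ with
$$z=j_1\cdots j_\ell\, i_{\ell+1}\cdots i_L.$$

If $z$ and $z'$ agree outside coordinate $\ell$, a constraint requires $(\ell-1,z)$ and $(\ell,z')$ to agree on their $t/2$ common sets. The constraints at $(0,i)$ also require $\bigcup_jX_{ij}\in\mathcal F_i$. Those at $(L,j)$ also require the sets $X_{ij}$ to partition $U_j$.

The solutions of this system are exactly the required balanced partitions. There are $E=2tL$ constraints, each with at most $2^{1.5s}$ allowed pairs. Each constraint has a *left* variable, of even level, and a *right* variable, of odd level. Each variable occurs in two or four constraints.

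**The digraph.** Number the occurrences of each variable cyclically. For each consecutive pair of occurrences $(o,o+1)$ and each depth $1\le h\le s$, create a *box*. The box has one *cell* $\{w^-,w^+\}$ of two vertices for each $w\in\{0,1\}^h$.

Group the boxes into $4s$ layers according to their side, their depth and the parity of $o$. The left layers come first, in order of increasing depth. The right layers follow, in order of decreasing depth. Each constraint has exactly one box in each layer.

An occurrence with value $x$ passes through a box of depth $h$ as follows.

* An even occurrence uses the cell of the $h$-bit prefix of $x$, going from $-$ to $+$.
* An odd occurrence uses the cell of that prefix with its last bit flipped, going from $+$ to $-$.

Two consecutive occurrences use different cells at every depth exactly when their values are equal. If the values differ, they collide at the first differing bit.

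Add vertices $z_0,\dots,z_E$. For each constraint $e\in\{1,\dots,E\}$ and each of its allowed pairs, form the *route* from $z_{e-1}$ through the corresponding $4s$ cells to $z_e$. Let $G$ be the union of all routes, and put $k=E(8s+1)+1$. A satisfying assignment gives a path on $k$ vertices.

**Soundness.** Take any path on $k$ vertices. A segment avoiding all the $z_e$ has at most two vertices per layer, so at most $8s$ vertices. Since $z_0$ is a source and $z_E$ is a sink, there are at most $E$ maximal such segments. Hence the path contains every $z_e$ and has $E$ segments, each traversing a full cell in every layer.

The two occurrences sharing a box traverse its cells in opposite directions. So a segment that enters a cell by an arc of constraint $e$, and visits both its vertices, also leaves by an arc of constraint $e$. The segment after $z_{e-1}$ therefore uses only arcs from routes of $e$.

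Along these routes, a left cell determines the previous cell and a right cell determines the next one. The middle arc determines an allowed pair. Thus each segment is a route. The routes are internally disjoint, so all occurrences of each variable have the same value. This is a satisfying assignment.

**Running time.** Put $\rho=(L+\log e)/(L+1.5)<1$. We have
$$k\le16L(L+\log e)n+O(1),\qquad |G|\le2^{1.5s}\,\mathrm{poly}(n).$$
The choices of $\gamma$ and $L$ give $\gamma k\le0.8\rho n+O(1)$ and $1.5cs\le0.2\rho n+O(1)$. There are polynomially many guesses and repetitions, so Set Cover is solved in time $O^*(2^{\rho n})$. ∎
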